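\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\odim}{\operatorname{odim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Order dimension and projected cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generic linear functional orients the graph of a convex polytope, and the result is sometimes the Hasse diagram of a lattice. Segovia asked whether the order dimension of such a lattice equals the dimension of the polytope. Poliakova found semidistributive counterexamples, leaving open the version of the question for extremal lattices.

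Here we answer the extremal version negatively. We show that for every $n\ge 5$ the Boolean lattice of rank $n$ arises from a polytope of dimension five. Hence the order dimension is not bounded by any function of the dimension of the polytope, even for distributive lattices.

We also find the exact range in which equality holds for distributive lattices whose small Boolean intervals are faces. In particular, for $k\ge2$ and $n>d$, a $d$-polytope can have the $k$-skeleton of the $n$-cube together with its Boolean orientation if and only if $d\ge 2k+3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper compares two notions of dimension for a lattice that comes from a convex polytope. One is the dimension of the polytope. The other is the \emph{order dimension} $\odim L$ of the lattice $L$, which is the least $n$ such that $L$ embeds as a poset in a product of $n$ chains \cite{DM}.

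Many familiar lattices come from polytopes. The weak order on a finite Coxeter group comes from a permutahedron, the Tamari lattice from an associahedron, and the Boolean lattice $B_n$ of subsets of $[n]=\{1,\dots,n\}$ from the $n$-cube. We use the following terminology.

\begin{definition}\label{def:realization}
A \emph{realization} of a finite lattice $L$ is a pair $(P,f)$, where $P$ is a convex polytope and $f$ is a linear functional which is not constant on any edge of $P$, such that the graph of $P$, oriented in the direction of increasing $f$, is the Hasse diagram of $L$. The \emph{dimension} of the realization is $\dim P$.
\end{definition}

Reading \cite{R1} proved that the order dimension of the weak order equals the dimension of the permutahedron in every irreducible type other than $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$. He later raised the same problem for the posets of regions of simplicial arrangements \cite[Problem~9.3]{R2}. Segovia \cite[Question~5.5]{S} asked whether $\odim L=\dim P$ holds for realizations of lattices in general, for realizations of semidistributive lattices, and for realizations of extremal lattices.

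Poliakova \cite{P} recently showed that the weak orders of types $H_4$ and $E_6$ have order dimension at least $5$ and $7$ respectively. This answers Reading's problem and the first two versions of Segovia's question. As she points out, her examples do not address the extremal version.

Our first main result says that the Boolean lattice has realizations of much smaller dimension than the cube.

\begin{maintheorem}[Corollary~\ref{cor:A}]\label{thmA}
Let $5\le d\le n$. Then $B_n$ has a realization $(P,f)$ of dimension $d$. Moreover, $P$ can be chosen so that the vertex set of each nonempty face is an interval of $B_n$.
\end{maintheorem}

The lattice $B_n$ is distributive, so it is both extremal and semidistributive, and its order dimension is $n$. Thus Theorem~\ref{thmA} settles the remaining version of the question. It also shows that the order dimension can be arbitrarily large while the dimension of the polytope stays fixed.

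\begin{maintheorem}[Corollary~\ref{cor:B}]\label{thmB}
The extremal version of Segovia's question has a negative answer. For each $d\ge5$, the order dimensions of the distributive lattices with a realization of dimension $d$ are precisely the integers $n\ge d$.
\end{maintheorem}

Example~\ref{ex:six} gives a counterexample with $d=5$ and $n=6$ which can be checked by hand.

One may hope to recover the equality by asking that the polytope reflect more of the lattice than its cover relations. We call an interval \emph{Boolean of rank $r$} if it is isomorphic to $B_r$.

\begin{definition}\label{def:faithful}
Let $k\ge1$. A realization $(P,f)$ of $L$ is \emph{$k$-faithful} if both of the following hold:
\begin{enumerate}
\item each Boolean interval of rank at most $k$ is the vertex set of a face of $P$;
\item the four vertices of each Boolean interval of rank two are coplanar.
\end{enumerate}
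\end{definition}

Condition (1) is automatic when $k=1$, and it implies condition (2) when $k\ge2$. Our next result determines exactly when these conditions restore the equality for distributive lattices.

\begin{maintheorem}[Theorem~\ref{thm:threshold}]\label{thmC}
Let $k\ge1$ and $d\ge1$.
\begin{enumerate}
\item If $d\le 2k+2$, then each distributive lattice with a $k$-faithful realization of dimension $d$ has order dimension $d$.
\item If $d\ge 2k+3$, then for each $n\ge d$ there is a distributive lattice of order dimension $n$ with a $k$-faithful realization of dimension $d$.
\end{enumerate}
\end{maintheorem}

Our final theorem restates this threshold in terms of skeleta. Joswig and Ziegler \cite{JZ} constructed $d$-polytopes with the $k$-skeleton of the $n$-cube whenever $n\ge d\ge 2k+2$. We show that the Boolean orientation costs exactly one more dimension.

\begin{maintheorem}[Corollary~\ref{cor:D}]\label{thmD}
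Let $k\ge2$ and $n>d$. The following are equivalent:
\begin{enumerate}
\item there is a $d$-polytope whose $k$-skeleton is isomorphic to that of the $n$-cube, together with a linear functional which orients its edges as in $B_n$;
\item $d\ge 2k+3$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The method of deforming a cube so that its $k$-skeleton survives a projection is due to Joswig and Ziegler \cite{JZ}. It was developed further by Ziegler \cite{Z2} and by Sanyal and Ziegler \cite{SZ}. Lemmas~\ref{lem:projection}, \ref{lem:cube} and~\ref{lem:survive} are versions of their arguments, which we prove in the form we need. The new step in the construction is to keep one further coordinate, chosen so that it induces the Boolean orientation. The lower bound in Section~\ref{sec:lower} shows that this coordinate is necessary.
\end{remark}

\begin{remark}
Two restricted forms of the question are not decided here. Our counterexamples are not simple polytopes, and we do not know whether equality holds for extremal lattices realized by simple polytopes. Also, for distributive lattices we prove equality when $d\le3$ (Proposition~\ref{prop:three}) and disprove it when $d\ge5$, but for $d=4$ we prove it only under condition (2) of Definition~\ref{def:faithful}.
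\end{remark}

Sections~\ref{sec:lattice} and~\ref{sec:polytope} collect what we need about lattices and about projections of polytopes, and Section~\ref{sec:polytope} ends with the explicit counterexample. Section~\ref{sec:construction} contains the general construction, and with it Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec:lower} contains the matching lower bound and the proofs of Theorems~\ref{thmC} and~\ref{thmD}. Polytopes of dimension at most three are treated in the Appendix.

\section{Lattice Background}\label{sec:lattice}

In this section we recall how to compute the order dimension of a distributive lattice. All lattices in the paper are finite.

\subsection{Distributive and extremal lattices}

An element of a lattice is \emph{join-irreducible} if it covers exactly one element, and \emph{meet-irreducible} if it is covered by exactly one element.

\begin{definition}[\cite{M}]
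A lattice is \emph{extremal} if its number of join-irreducible elements and its number of meet-irreducible elements are both equal to the length of its longest chain.
\end{definition}

By Birkhoff's theorem, a distributive lattice is isomorphic to the lattice $J(Q)$ of order ideals of a poset $Q$. For $J(Q)$ each of the three numbers above equals $|Q|$. So each distributive lattice is extremal. Since the semidistributive laws follow from the distributive law, it is also semidistributive.

\begin{example}
If $Q$ is an antichain with $n$ elements, then $J(Q)=B_n$. Its join-irreducible elements are the sets $\{i\}$, and its meet-irreducible elements are the sets $[n]\setminus\{i\}$.
\end{example}

\subsection{Order dimension}

The order dimension of a poset is also the least number of linear extensions whose intersection is the poset. The \emph{width} of $Q$ is the largest size of an antichain in $Q$. The following result is due to Dilworth.

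\begin{theorem}[\cite{D}]\label{thm:dilworth}
Let $Q$ be a nonempty finite poset of width $w$. Then $J(Q)$ has a Boolean interval of rank $w$, and $\odim J(Q)=w$. In particular, $\odim B_n=n$.
\end{theorem}

\begin{proof}
Let $A$ be an antichain with $w$ elements, and let $I$ be the order ideal it generates. Then $[I\setminus A,I]$ is a Boolean interval of rank $w$.

Suppose that $w\ge2$. A linear extension of $B_w$ places $[w]\setminus\{i\}$ before $\{i\}$ for at most one $i$, because $\{i\}\subseteq[w]\setminus\{j\}$ whenever $i\ne j$. So $\odim J(Q)\ge\odim B_w\ge w$, and this bound is trivial when $w=1$.

By Dilworth's decomposition theorem, $Q$ is a union of $w$ chains. Recording the intersection of an order ideal with each of them embeds $J(Q)$ in a product of $w$ chains.
\end{proof}

\begin{lemma}\label{lem:atleast}
If a distributive lattice $L$ has a realization of dimension $d\ge1$, then $\odim L\ge d$.
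\end{lemma}

\begin{proof}
Each vertex of a $d$-polytope lies on at least $d$ edges, so $L$ has at least $d$ atoms. Writing $L=J(Q)$, the atoms correspond to the minimal elements of $Q$, and these form an antichain. Now apply Theorem~\ref{thm:dilworth}.
\end{proof}

\section{Polytope Background}\label{sec:polytope}

In this section we give a criterion for a projection to preserve the low-dimensional faces of a polytope, and we apply it to a small example. We refer to \cite{Z1} for the basic theory of polytopes.

\subsection{Faces that survive a projection}

Let $C\subseteq\R^n$ be a polytope, let $\pi:\R^n\to\R^d$ be a linear map, and set $P=\pi(C)$. For each face $G$ of $P$, the set $\pi^{-1}(G)\cap C$ is a face of $C$. We call it the \emph{preimage} of $G$.

\begin{definition}
A nonempty face $F$ of $C$ \emph{survives} $\pi$ if there is a linear functional $h$ on $\R^d$ such that $F$ is exactly the set on which $h\circ\pi$ attains its maximum over $C$.
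\end{definition}

In this case $\pi(F)$ is a face of $P$, and its preimage is $F$.

\begin{lemma}\label{lem:projection}
Let $k\ge0$, and suppose that each nonempty face of $C$ of dimension at most $k$ survives $\pi$. Then:
\begin{enumerate}
\item $F\mapsto\pi(F)$ is an isomorphism from the $k$-skeleton of $C$ to the $k$-skeleton of $P$;
\item the vertex set of each face of $P$ is the image of the vertex set of a face of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A surviving face is the preimage of its image. So on faces of dimension at most $k$, the map $F\mapsto\pi(F)$ is injective, and it preserves and reflects inclusion. A maximal chain of faces of such an $F$ is sent to a strictly increasing chain of faces of $\pi(F)$. Hence $\dim\pi(F)\ge\dim F$, and equality holds because $\pi$ is linear.

Now let $G$ be a nonempty face of $P$ with $\dim G\le k$, and let $F$ be its preimage. Suppose that $\dim F>k$, and choose a $k$-dimensional face $F'$ of $F$. Then $\pi(F')$ is a $k$-dimensional face of $P$ contained in $G$, so it equals $G$. Taking preimages gives $F'=F$, a contradiction. Therefore $\dim F\le k$, and the map is surjective.

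(2) By (1), $\pi$ is a bijection on vertices. A vertex $\pi(v)$ lies in a face $G$ if and only if $v$ lies in the preimage of $G$.
\end{proof}

To show that $F$ survives, we will use the following observation. Take the facet inequalities of $C$ which are tight on $F$, and add them with strictly positive weights. The left-hand side of the sum attains its maximum over $C$ exactly on $F$. So it suffices to choose the weights so that this functional factors through $\pi$.

\subsection{A first counterexample}

\begin{example}\label{ex:six}
Let $P\subseteq\R^5$ be the convex hull of the $64$ points
\[
(\pm a,\ \pm a,\ \pm b,\ \pm b,\ a+b),\qquad a,b\in\{1,2\},
\]
where the four signs are chosen independently. Let
\[
f(x_1,x_2,x_3,x_4,z)=x_1+x_2+x_3+x_4+3z.
\]
We claim that $(P,f)$ is a five-dimensional realization of $B_6$.

Let $C\subseteq\R^6$ be defined by
\[
1\le a\le 2,\qquad 1\le b\le 2,\qquad |x_1|,|x_2|\le a,\qquad |x_3|,|x_4|\le b.
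\]
This is a product of two truncated square pyramids, so it is a combinatorial $6$-cube. We have $P=\pi(C)$ for the surjection
\[
\pi(x_1,x_2,x_3,x_4,a,b)=(x_1,x_2,x_3,x_4,a+b).
\]

Let $F$ be a vertex or an edge of $C$. At least one of the inequalities $\pm x_1-a\le0$, $\pm x_2-a\le 0$ is tight on $F$. At most one of $a\le2$, $-a\le-1$ is tight. Give the latter weight $1$ if there is one, and let $\eta\in\{-1,0,1\}$ be the resulting coefficient of $a$. Give the former positive weights with sum $2+\eta$. The total coefficient of $a$ is then $-2$.

In the same way we make the coefficient of $b$ equal to $-2$. The resulting functional factors through $\pi$, so $F$ survives. By Lemma~\ref{lem:projection}, the graph of $P$ is the graph of the $6$-cube.

Changing one sign from $-$ to $+$ increases $f$ by $2a$ or $2b$. Changing $a$ or $b$ from $1$ to $2$ increases $f$ by $3\pm1\pm1\ge1$. This proves the claim.
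\end{example}

\section{Proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec:construction}

In this section we extend Example~\ref{ex:six} to Boolean lattices of arbitrary rank. Throughout the section we fix integers $k\ge1$ and $n\ge d\ge 2k+3$, and we set
\[
N=n-d+1\ge1.
\]
Let $V$ be the space of linear forms in $x_1,\dots,x_N$.

\subsection{A deformed cube}

For $i\in[n]$, define $\ell_i\in V$ by
\[
\ell_i=\sum_{j=1}^{\min(N,\,i-1)}(-1)^{i-j-1}\binom{d-2}{i-j-1}x_j .
\]
Note that $\ell_1=0$, and that $\ell_i$ involves only variables $x_j$ with $j<i$.

\begin{example}
For $n=6$ and $d=5$, the forms $\ell_1,\dots,\ell_6$ are
\[
0,\qquad x_1,\qquad -3x_1+x_2,\qquad 3x_1-3x_2,\qquad -x_1+3x_2,\qquad -x_2.
\]
\end{example}

\begin{lemma}\label{lem:forms}
Let $I\subseteq[n]$ with $|I|\le k$. Then:
\begin{enumerate}
\item there are numbers $c_i>0$, for $i\notin I$, such that $\sum_{i\notin I}c_i\ell_i=0$;
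\item the forms $\ell_i$ with $i\notin I$ span $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:difference}
\sum_{i=1}^n\varphi(i)\,\ell_i=0\qquad\text{for each polynomial $\varphi$ of degree at most $d-3$.}
\end{equation}
Let $j\le N$. Then $j+1+(d-2)\le n$, so the coefficient of $x_j$ on the left-hand side is
\[
\sum_{s=0}^{d-2}(-1)^s\binom{d-2}{s}\varphi(j+1+s).
\]
Up to sign this is a finite difference of $\varphi$ of order $d-2$, so it vanishes.

(1) Apply \eqref{eq:difference} to $\varphi(t)=\prod_{i\in I}(t-i)^2$. This polynomial has degree at most $2k\le d-3$. It vanishes on $I$ and is positive on $[n]\setminus I$.

(2) For $j\le N$, the form $\ell_{j+1}$ is $x_j$ plus a combination of earlier variables. So $\ell_1,\dots,\ell_n$ span $V$. For $r\in I$, apply \eqref{eq:difference} to $\varphi(t)=\prod_{i\in I\setminus\{r\}}(t-i)$. This expresses $\ell_r$ as a combination of the $\ell_i$ with $i\notin I$.
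\end{proof}

Given $\varepsilon>0$, let $C_\varepsilon\subseteq\R^n$ be defined by the $2n$ inequalities
\begin{equation}\label{eq:cube}
\ell_i(x)+\varepsilon\sigma x_i\le b_i,\qquad i\in[n],\quad\sigma\in\{1,-1\}.
\end{equation}
The constants $b_i$ are chosen recursively. The inequalities with index less than $i$ confine $(x_1,\dots,x_{i-1})$ to a compact set, and we take $b_i$ to be larger than the maximum of $\ell_i$ on this set. (For $i=1$ this means $b_1>0$.) Thus $b_i-\ell_i>0$ on $C_\varepsilon$.

\begin{lemma}\label{lem:cube}
The polytope $C_\varepsilon$ is a combinatorial $n$-cube. Its nonempty faces are the sets
\[
F(I,\sigma)=\{x\in C_\varepsilon:\ \ell_i(x)+\varepsilon\sigma_ix_i=b_i\text{ for all }i\notin I\},
\]
where $I\subseteq[n]$ and $\sigma\in\{1,-1\}^{[n]\setminus I}$. The dimension of $F(I,\sigma)$ is $|I|$.
\end{lemma}

\begin{proof}
Set $y_i=\varepsilon x_i/(b_i-\ell_i(x))$. The map $x\mapsto y$ is a bijection from $C_\varepsilon$ to $[-1,1]^n$, since $x_1,\dots,x_n$ can be recovered from $y$ in this order. The inequality \eqref{eq:cube} with indices $i$ and $\sigma$ is tight if and only if $y_i=\sigma$. The faces of a polytope are the sets obtained by making some of its defining inequalities tight. So this bijection induces an isomorphism of face lattices.
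\end{proof}

We identify each $S\subseteq[n]$ with the vertex of $C_\varepsilon$ at which $\sigma_i=1$ exactly for $i\in S$. The vertex sets of the faces of dimension $r$ are then the intervals of rank $r$ in $B_n$.

\subsection{The surviving faces}

\begin{lemma}\label{lem:survive}
Let $\varepsilon$ be sufficiently small. Then each nonempty face of $C_\varepsilon$ of dimension at most $k$ survives the projection to the last $d-1$ coordinates $x_{N+1},\dots,x_n$.
\end{lemma}

\begin{proof}
Fix $I$ with $|I|\le k$, and fix $\sigma\in\{1,-1\}^{[n]\setminus I}$. For $\varepsilon\ge0$, define a linear map $A_\varepsilon:\R^{[n]\setminus I}\to V$ by
\[
A_\varepsilon(c)=\sum_{i\notin I}c_i\ell_i+\varepsilon\sum_{i\notin I,\ i\le N}c_i\sigma_ix_i .
\]
By Lemma~\ref{lem:forms}, the map $A_0$ has a right inverse $R$, and its kernel contains a vector $c^0$ with strictly positive entries. For small $\varepsilon$ the map $A_\varepsilon R$ is invertible, and we set
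\[
c^\varepsilon=c^0-R(A_\varepsilon R)^{-1}A_\varepsilon(c^0).
\]
Then $A_\varepsilon(c^\varepsilon)=0$, and $c^\varepsilon\to c^0$ as $\varepsilon\to0$. So $c^\varepsilon$ has strictly positive entries for small $\varepsilon$.

The functional
\[
\sum_{i\notin I}c^\varepsilon_i(\ell_i+\varepsilon\sigma_ix_i)=\varepsilon\sum_{i\notin I,\ i>N}c^\varepsilon_i\sigma_ix_i
\]
attains its maximum over $C_\varepsilon$ exactly on $F(I,\sigma)$, and it involves only $x_{N+1},\dots,x_n$. The required bound on $\varepsilon$ does not depend on the constants $b_i$. Since there are finitely many pairs $(I,\sigma)$, one value of $\varepsilon$ works for all of them.
\end{proof}

From now on we fix such an $\varepsilon$, and we write $C=C_\varepsilon$.

\subsection{The Boolean orientation}

\begin{lemma}\label{lem:functional}
Let $\delta>0$ be sufficiently small, and let $g(x)=\sum_{i=1}^n\delta^ix_i$. Then $(C,g)$ is a realization of $B_n$.
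\end{lemma}

\begin{proof}
Let $i\notin S$, and let $x$ and $x'$ be the vertices $S$ and $S\cup\{i\}$. The coordinates of a vertex are determined recursively by $x_j=\sigma_j(b_j-\ell_j(x))/\varepsilon$. Hence $x'_j=x_j$ for $j<i$, and
\[
x'_i-x_i=2(b_i-\ell_i(x))/\varepsilon>0 .
\]
It follows that $g(x')-g(x)=\delta^i\bigl(x'_i-x_i+O(\delta)\bigr)$, which is positive for small $\delta$. There are finitely many edges, so one value of $\delta$ works for all of them.
\end{proof}

We now put the pieces together.

\begin{theorem}\label{thm:construction}
Let $k\ge1$ and $n\ge d\ge2k+3$. Then $B_n$ has a $k$-faithful realization $(P,f)$ of dimension $d$ such that the $k$-skeleton of $P$ is that of the $n$-cube, and the vertex set of each nonempty face of $P$ is an interval of $B_n$.
\end{theorem}

\begin{proof}
Let $g$ be as in Lemma~\ref{lem:functional}. Define $\pi:\R^n\to\R^d$ by
\[
\pi(x)=\bigl(x_{N+1},\dots,x_n,\ g(x)\bigr).
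\]
Let $P=\pi(C)$, and let $f$ be the last coordinate on $\R^d$. Since $N\ge1$ and the coefficient of $x_1$ in $g$ is nonzero, $\pi$ is surjective. So $\dim P=d$.

A functional in $x_{N+1},\dots,x_n$ factors through $\pi$. Therefore, by Lemma~\ref{lem:survive}, each nonempty face of $C$ of dimension at most $k$ survives $\pi$. By Lemma~\ref{lem:projection}, $\pi$ identifies the $k$-skeleta of $C$ and $P$, and the vertex set of each nonempty face of $P$ is an interval.

In particular, $\pi$ identifies the graphs of $C$ and $P$. Since $f\circ\pi=g$, the pair $(P,f)$ is a realization of $B_n$. Each interval of rank at most $k$ is the vertex set of a face. Each interval of rank two lies in the image of a two-dimensional face of $C$, so its vertices are coplanar. Thus the realization is $k$-faithful.
\end{proof}

\begin{corollary}[Theorem~\ref{thmA}]\label{cor:A}
Let $5\le d\le n$. Then $B_n$ has a realization of dimension $d$ in which the vertex set of each nonempty face is an interval.
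\end{corollary}

\begin{proof}
Take $k=1$ in Theorem~\ref{thm:construction}.
\end{proof}

\begin{corollary}[Theorem~\ref{thmB}]\label{cor:B}
For each $d\ge5$, the order dimensions of the distributive lattices with a realization of dimension $d$ are precisely the integers $n\ge d$. In particular, there are extremal semidistributive lattices of arbitrarily large order dimension with a realization of dimension five.
\end{corollary}

\begin{proof}
Each $n\ge d$ occurs by Corollary~\ref{cor:A} and Theorem~\ref{thm:dilworth}. No smaller value occurs by Lemma~\ref{lem:atleast}.
\end{proof}

\section{Proof of Theorems~\ref{thmC} and~\ref{thmD}}\label{sec:lower}

In this section we show that the bound $d\ge2k+3$ in Theorem~\ref{thm:construction} is optimal. We do not assume that the polytope is a projection of a cube. Instead, we take a linear relation among the edges at one vertex, move it to the other vertices, and keep track of the signs of its coefficients.

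Throughout the section, $(P,f)$ is a $k$-faithful realization of a lattice $L$, where $k\ge1$. We fix a Boolean interval of rank $n$ in $L$, and we write $p_S$ for its vertices, where $S\subseteq[n]$. We abbreviate $S\cup\{i\}$ to $S\cup i$, and similarly for difference and symmetric difference. Set
\[
e_i(S)=p_{S\cup i}-p_{S\setminus i},\qquad u_i(S)=p_{S\sd i}-p_S .
\]
Both vectors lie along the edge at $p_S$ in direction $i$. The first points upward, so $f(e_i(S))>0$, and the second points away from $p_S$. We have $u_i(S)=e_i(S)$ if $i\notin S$, and $u_i(S)=-e_i(S)$ if $i\in S$.

\subsection{Linear relations at one vertex}

\begin{lemma}\label{lem:signs}
Suppose that $\sum_ia_iu_i(S)=0$, where the $a_i$ are not all zero. Then at least $k+1$ of the $a_i$ are positive, and at least $k+1$ are negative. In particular, any three or fewer of the vectors $e_1(S),\dots,e_n(S)$ are linearly independent.
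\end{lemma}

\begin{proof}
Let $I=\{i:a_i<0\}$, and suppose that $|I|\le k$. The vertices $p_{S\sd J}$ with $J\subseteq I$ form a Boolean interval of rank $|I|$, so they are the vertices of a face of $P$. Let $h$ be a linear functional which attains its minimum over $P$ exactly on this face. Then $h(u_i(S))=0$ for $i\in I$, and $h(u_i(S))>0$ for $i\notin I$. Applying $h$ to the relation gives $a_i=0$ for $i\notin I$. So $a_i\le0$ for all $i$.

Now apply a functional which attains its minimum over $P$ only at $p_S$. It is positive on each $u_i(S)$, so all the $a_i$ vanish. This contradiction shows that $|I|\ge k+1$. For the positive coefficients, change the sign of the relation. The last statement follows because $2(k+1)\ge4$.
\end{proof}

\subsection{Moving a relation along the edges}

Let $v_1,\dots,v_n$ be the standard basis of $\R^n$, and let $E_S$ be the linear map on $\R^n$ with $E_S(v_i)=e_i(S)$. Thus $\ker E_S$ is the space of linear relations among the upward edge vectors at $p_S$.

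\begin{lemma}\label{lem:transport}
For each $S\subseteq[n]$ and $i\notin S$, there is an invertible linear map $T_{S,i}:\R^n\to\R^n$ with the following properties:
\begin{enumerate}
\item $E_S\,T_{S,i}=E_{S\cup i}$;
\item for $j\ne i$, the $j$-th coordinate of $T_{S,i}(c)$ is a positive multiple of $c_j$;
\item $T_{S,i}\,T_{S\cup i,j}=T_{S,j}\,T_{S\cup j,i}$ for distinct $i,j\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\ne i$. The vertices $p_S$, $p_{S\cup i}$, $p_{S\sd j}$ and $p_{(S\cup i)\sd j}$ form a Boolean interval of rank two, so they are coplanar. Since $e_i(S)$ and $e_j(S)$ are linearly independent, we can write
\[
e_j(S\cup i)=\lambda_je_j(S)+\mu_je_i(S).
\]
Let $h$ be a linear functional which attains its minimum over $P$ exactly on the edge joining $p_S$ and $p_{S\cup i}$. Then $h(e_i(S))=0$, while $h(u_j(S))$ and $h(u_j(S\cup i))$ are both positive. Since $j$ lies in both of $S$ and $S\cup i$ or in neither, $h(e_j(S))$ and $h(e_j(S\cup i))$ are nonzero and have the same sign. Hence $\lambda_j>0$.

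Define $T_{S,i}(v_i)=v_i$, and $T_{S,i}(v_j)=\lambda_jv_j+\mu_jv_i$ for $j\ne i$. This map is invertible and satisfies (2). It satisfies (1) because $e_i(S\cup i)=e_i(S)$.

To prove (3), apply both sides to a basis vector $v_r$. Both results lie in the span of $v_i$, $v_j$ and $v_r$. By (1), the map $E_S$ sends both of them to $e_r(S\cup i\cup j)$. By Lemma~\ref{lem:signs}, $E_S$ is injective on this span, so the two results are equal.
\end{proof}

\begin{corollary}\label{cor:family}
Let $\alpha$ be a nonzero vector in $\ker E_\emptyset$. Then there are a vector $\beta\in\R^n$ and nonzero vectors $c(S)\in\ker E_S$, for $S\subseteq[n]$, such that
\[
\sgn c_j(S)=
\begin{cases}
\sgn\alpha_j&\text{if }j\notin S,\\
\sgn\beta_j&\text{if }j\in S.
\end{cases}
\]
\end{corollary}

\begin{proof}
Set $c(\emptyset)=\alpha$, and set $c(S\cup i)=T_{S,i}^{-1}\,c(S)$ for $i\notin S$. Any two orderings of the elements of a set differ by a sequence of adjacent transpositions. So $c(S)$ is well defined, by Lemma~\ref{lem:transport}(3). It is nonzero, and it lies in $\ker E_S$ by Lemma~\ref{lem:transport}(1).

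Let $\beta=c([n])$. By Lemma~\ref{lem:transport}(2), the sign of $c_j(S)$ does not change when an element other than $j$ is added to $S$ or removed from $S$. Such steps join $S$ to $\emptyset$ if $j\notin S$, and to $[n]$ if $j\in S$.
\end{proof}

The next proposition is the key to the lower bound. Lemma~\ref{lem:signs} forces $2k+2$ nonzero coefficients in each relation, and the functional $f$ forces two more.

\begin{proposition}\label{prop:independent}
Each nonzero vector in $\ker E_\emptyset$ has at least $2k+4$ nonzero coordinates. Consequently,
\[
\dim P\ge\min(n,\,2k+3).
\]
\end{proposition}

\begin{proof}
Let $\alpha$ be such a vector, and let $\beta$ and $c(S)$ be as in Corollary~\ref{cor:family}. For $s,t\in\{+,-\}$, let $J_{st}$ be the set of indices $j$ such that $\alpha_j$ is nonzero of sign $s$ and $\beta_j$ is nonzero of sign $t$. These four sets are pairwise disjoint, and they are contained in the support of $\alpha$.

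Consider the vertex $S=\{j:\alpha_j>0\}$, and write $c=c(S)$. For $j\notin S$ we have $c_j\le0$. For $j\in S$, the sign of $c_j$ is the sign of $\beta_j$.

First, we claim that $|J_{+-}|\ge k+1$. Rewrite $\sum_jc_je_j(S)=0$ as $\sum_ja_ju_j(S)=0$. Then $a_j=c_j$ for $j\notin S$, and $a_j=-c_j$ for $j\in S$. So $a_j>0$ if and only if $j\in J_{+-}$. The claim follows from Lemma~\ref{lem:signs}.

Second, we claim that $J_{++}\ne\emptyset$. We have $c_j>0$ if and only if $j\in J_{++}$. If there is no such $j$, then
\[
0=f\Bigl(\sum_jc_je_j(S)\Bigr)=\sum_jc_j\,f(e_j(S))<0,
\]
because $c\ne0$ and each $f(e_j(S))$ is positive. This is a contradiction.

Replacing $\alpha$, $\beta$ and all the $c(S)$ by their negatives gives $|J_{-+}|\ge k+1$ and $J_{--}\ne\emptyset$. Therefore $\alpha$ has at least $2(k+1)+2$ nonzero coordinates.

It follows that any $\min(n,2k+3)$ of the vectors $e_i(\emptyset)$ are linearly independent. They are edge vectors of $P$, which gives the bound on $\dim P$.
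\end{proof}

\begin{example}
In Example~\ref{ex:six} we have $k=1$, $n=6$ and $\dim P=5$. The space $\ker E_\emptyset$ is one-dimensional, and the four sets in the proof above must have sizes $2$, $2$, $1$ and $1$. So Proposition~\ref{prop:independent} is sharp for this polytope.
\end{example}

\subsection{The threshold}

We can now prove the two remaining theorems from the introduction.

\begin{theorem}[Theorem~\ref{thmC}]\label{thm:threshold}
Let $k\ge1$ and $d\ge1$.
\begin{enumerate}
\item If $d\le 2k+2$, then each distributive lattice with a $k$-faithful realization of dimension $d$ has order dimension $d$.
\item If $d\ge 2k+3$, then for each $n\ge d$ there is a distributive lattice of order dimension $n$ with a $k$-faithful realization of dimension $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $L$ be such a lattice, and let $n=\odim L$. By Theorem~\ref{thm:dilworth}, $L$ has a Boolean interval of rank $n$. Proposition~\ref{prop:independent} gives $d\ge\min(n,2k+3)$. Since $d<2k+3$, we conclude that $d\ge n$. The reverse inequality is Lemma~\ref{lem:atleast}.

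(2) The lattice $B_n$ has these properties, by Theorems~\ref{thm:construction} and~\ref{thm:dilworth}.
\end{proof}

\begin{corollary}[Theorem~\ref{thmD}]\label{cor:D}
Let $k\ge2$ and $n>d$. There is a $d$-polytope whose $k$-skeleton is isomorphic to that of the $n$-cube, together with a linear functional which orients its edges as in $B_n$, if and only if $d\ge2k+3$.
\end{corollary}

\begin{proof}
If $d\ge2k+3$, then Theorem~\ref{thm:construction} provides such a polytope. Conversely, such a polytope and functional form a realization of $B_n$ in which each interval of rank at most $k$ is the vertex set of a face. Since $k\ge2$, this realization is $k$-faithful. Proposition~\ref{prop:independent} gives $d\ge\min(n,2k+3)$, and $n>d$ forces $d\ge2k+3$.
\end{proof}

\begin{remark}
For $k=1$ the same equivalence holds among polytopes in which each $4$-cycle of the graph is planar. This class includes all linear images of combinatorial cubes which retain the graph of the cube. In particular, for $n\ge5$, no linear functional on the four-dimensional polytopes obtained by projection in \cite{JZ} induces the Boolean orientation.
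\end{remark}

\section{Appendix}

In dimensions up to three, the conclusion of Theorem~\ref{thmC}(1) needs no coplanarity hypothesis.

\setcounter{proposition}{0}
\begin{proposition}\label{prop:three}
If a distributive lattice $L$ has a realization of dimension $d\in\{1,2,3\}$, then $\odim L=d$.
\end{proposition}

\begin{proof}
Let $n=\odim L$. Then $n\ge d$ by Lemma~\ref{lem:atleast}. By Theorem~\ref{thm:dilworth}, the graph of the polytope contains the graph of the $n$-cube.

If $d\le2$, then each vertex of the polytope has degree $d$, so $n\le d$. If $d=3$, then the graph of the polytope is planar. The graph of the $4$-cube is bipartite with $16$ vertices and $32$ edges, whereas a planar bipartite graph on $16$ vertices has at most $28$ edges. Hence $n\le3$.
\end{proof}

\end{document}
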